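\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmu}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\newtheorem*{question}{Motivating question}
\newtheorem*{setup}{Setup}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hm}{H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\Fg}{\textup{(\textbf{Fg})}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
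\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\title[Polynomial identities and the (Fg)-condition]{Polynomial identities and the \textbf{(Fg)}-condition for Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{The \textbf{(Fg)}-condition, support varieties, Hopf algebra, finite tensor category, polynomial identity, higher Koszul algebra}
\subjclass[2020]{16E40, 16T05, 16R10, 16S37, 18M05}

\begin{abstract}
Etingof and Ostrik have conjectured that every finite tensor category has finitely generated cohomology. We prove, in every characteristic, that the Ext-algebra of any object in such a category satisfies a polynomial identity. For categories with the Chevalley property, we deduce that each subalgebra of the Yoneda algebra generated by the elements up to a given degree is module finite over a noetherian central subalgebra. The conjecture for these categories is therefore equivalent to finite generation of the Yoneda algebra as an algebra. In particular, it holds for the Koszul Hopf algebras with the Chevalley property and for their liftings. For Koszul blocks of arbitrary finite dimensional Hopf algebras, and for a class of higher Koszul blocks, we show that the \textbf{(Fg)}-condition is equivalent to the Koszul dual being noetherian. An algebra of dimension $20$ shows that in general the \textbf{(Fg)}-condition does not lift from the associated graded algebra, even in positive characteristic.
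\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Support varieties translate homological questions about modules into geometry. For an arbitrary finite dimensional algebra they were defined by Snashall and Solberg \cite{SS} by means of Hochschild cohomology. They behave as in the modular representation theory of finite groups once the algebra satisfies the \Fg-condition \cite{EHSST}; see Section \ref{subsec:fg}.

The principal examples of algebras with this property are the finite dimensional cocommutative Hopf algebras \cite{FS}. Etingof and Ostrik \cite[Conjecture 2.18]{EO} have conjectured that cocommutativity is not needed, and indeed that every finite tensor category has finitely generated cohomology. By work of Bergh \cite{Bergh}, their conjecture can be phrased as the \Fg-condition for the underlying algebra. We are thus led to the following question.

\begin{question}
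How much of the \Fg-condition is forced by the presence of a tensor product on the module category?
\end{question}

Outside the cocommutative case, most positive results use detailed knowledge of the Hopf algebra. For pointed Hopf algebras over abelian groups, this knowledge comes from the theory of Nichols algebras of diagonal type \cite{AAPW,MPSW}. There are also results that transfer finite generation along surjective tensor functors \cite{NP} and along collapsing spectral sequences \cite{NWW}.

For Koszul algebras the \Fg-condition has a ring theoretic form. Erdmann and Solberg \cite[Theorem 1.3]{ES} showed that it holds precisely when the Koszul dual is module finite over a noetherian graded center. Haugland and Sand\o y \cite{HS} extended this criterion to $n$-$T$-Koszul algebras. To apply it one must produce central elements, and a noetherian Koszul dual need not have any, as the quantum plane shows.

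In this paper we show that a tensor product supplies such elements. Our first result gives the required weak form of commutativity, with no hypothesis on the category.

\begin{thmu}[see Theorem \ref{thm:PI}]\label{intro1}
Let $X$ be an object of a finite tensor category, or of an exact module category over one. Then $\Ext^*(X,X)$ satisfies a polynomial identity.
\end{thmu}

The proof takes place in the Drinfeld center, which was used for questions of finite generation in \cite{NP}. It compares $n!$ with an exponential function of $n$, a counting device due to Regev \cite{Regev}.

A finite tensor category has the \emph{Chevalley property} if tensor products of semisimple objects are semisimple. Examples are given by the bosonizations of finite dimensional Nichols algebras over semisimple Hopf algebras. In this setting, Theorem \ref{intro1} leads to our main finiteness result. By the \emph{Yoneda algebra} we mean the Ext-algebra of the sum of the simple objects.

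\begin{thmu}[see Theorem \ref{thm:local} and Corollary \ref{cor:equiv}]\label{intro2}
Let $\cC$ be a finite tensor category with the Chevalley property and Yoneda algebra $E$. For every $m$, the subalgebra of $E$ generated in degrees at most $m$ is module finite over a finitely generated subalgebra of $\Ext^{2*}_{\cC}(\one,\one)$, acting centrally. Consequently, $\cC$ satisfies the Etingof--Ostrik conjecture if and only if $E$ is a finitely generated algebra.
\end{thmu}

For bosonizations over group algebras, a statement of this kind is obtained in \cite[Section 3]{AAPW} from the braided commutativity established in \cite{MPSW}. Theorem \ref{intro2} requires neither a group, a grading nor a fiber functor. Its hypothesis of finite generation is automatic for Koszul and $N$-Koszul algebras. It also implies that a Hopf algebra satisfies the conjecture whenever its associated graded Hopf algebra is Koszul; see Theorem \ref{thm:lift}.

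Without the Chevalley property, we can still remove the center from the criterion of \cite{ES,HS}.

\begin{thmu}[see Theorem \ref{thm:block}]\label{intro3}
Let $\Lambda$ be a block of a finite dimensional Hopf algebra, or more generally of an exact module category. Assume that $\Lambda$ is Koszul, or that it is $n$-$T$-Koszul with a twisted Calabi--Yau dual. Then $\Lambda$ satisfies the \Fg-condition if and only if its dual $\Lambda^!$ is noetherian.
\end{thmu}

As an application, every such block with radical cube zero satisfies the \Fg-condition; see Corollary \ref{cor:cube}. Our last result shows that two of the steps in these arguments fail for general finite dimensional algebras.

\begin{thmu}[see Theorem \ref{thm:example}]\label{intro4}
In every characteristic, there is a Koszul algebra $\Lambda$ of dimension $20$ that does not satisfy the \Fg-condition, although
\begin{enumerate}
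\item its Yoneda algebra is noetherian and satisfies a polynomial identity, and
\item it has a filtration by ideals for which $\gr\Lambda$ satisfies the \Fg-condition.
\end{enumerate}
\end{thmu}

Nguyen, Wang and Witherspoon \cite{NWW} lift finite generation along filtrations in positive characteristic, assuming that the associated spectral sequence collapses. By Theorem \ref{intro4}, some such assumption is necessary for the \Fg-condition.

We do not prove the Etingof--Ostrik conjecture in general. Remark \ref{rem:limits} explains where our methods stop.

The paper is organized in the following way. Section \ref{sec:prelim} collects the definitions and the results that we quote. In Section \ref{sec:tools} we prove Theorem \ref{intro1}, together with a lemma on algebras in fusion categories. Theorems \ref{intro2} and \ref{intro3} are proved in Section \ref{sec:main}. Section \ref{sec:apps} contains the applications and the example behind Theorem \ref{intro4}.

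\subsection*{Conventions and notation}
The field $k$ is algebraically closed and of arbitrary characteristic. Modules over $k$-algebras are right modules, $\modu\Lambda$ is the category of finite dimensional $\Lambda$-modules, and $D=\Hom_k(-,k)$. An algebra is \emph{affine} if it is finitely generated over $k$, and \emph{PI} if it satisfies a polynomial identity. Products in Ext-algebras are given by composition in the bounded derived category. We suppress shifts as well as associativity and unit constraints, and an object also denotes its identity morphism.

\section{Preliminaries}\label{sec:prelim}

This section reviews the \Fg-condition and finite tensor categories, and then lists the facts about PI algebras that we use.

\subsection{The \Fg-condition and higher Koszul algebras}\label{subsec:fg}
Let $\Lambda$ be a finite dimensional algebra and let $S$ be the direct sum of its simple modules. Then $\Lambda$ satisfies the \emph{\Fg-condition} if $\HH^*(\Lambda)$ is noetherian and the Yoneda algebra $\Ext^*_\Lambda(S,S)$ is a finitely generated module over it. In this case the Yoneda algebra is affine.

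Suppose that $\Lambda$ is positively graded with $\Lambda_0$ semisimple, and let $N\geq2$. One calls $\Lambda$ \emph{$N$-Koszul} if the $i$-th term of the minimal graded projective resolution of $\Lambda_0$ is generated in degree $\delta(i)$, where $\delta(2j)=Nj$ and $\delta(2j+1)=Nj+1$. The case $N=2$ is that of \emph{Koszul} algebras. The Yoneda algebra of an $N$-Koszul algebra is generated in degrees at most $2$ \cite{BGS,GMMZ}.

Suppose instead that $\Lambda_0$ has finite global dimension, and let $T$ be a tilting $\Lambda_0$-module. Then $\Lambda$ is \emph{$n$-$T$-Koszul} if $\Ext^i_{\gr\Lambda}(T,T\langle j\rangle)=0$ for $i\neq nj$, where Ext is taken in graded modules. Its dual is $\Lambda^!\simeq\Ext^*_\Lambda(T,T)$ \cite[Proposition 4.5]{HS}. Koszul algebras correspond to $n=1$ and $T=\Lambda_0$ semisimple. We use the following form of the criterion mentioned in the introduction.

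\begin{thm}[{\cite[Theorem 1 and Proposition 2.4]{HS}}]\label{thm:HS}
A finite dimensional $n$-$T$-Koszul algebra $\Lambda$ satisfies the \Fg-condition if and only if the center of $\Lambda^!$ is noetherian and $\Lambda^!$ is module finite over it.
\end{thm}

An algebra $E$ is \emph{twisted Calabi--Yau} of dimension $d$ if it is perfect over $E^e$ and $\RHom_{E^e}(E,E^e)\simeq U[-d]$ for an invertible bimodule $U$. The dual $\Lambda^!$ has this property in the following two cases.
\begin{enumerate}
\item The algebra $\Lambda$ is indecomposable, self-injective and Koszul, of Loewy length $d+1$ \cite{MV2,RR}.
\item The algebra $\Lambda$ is the trivial extension $\Delta A$ of a $(d-1)$-representation infinite algebra $A$, and $T=A$. Here $\Lambda^!$ is the higher preprojective algebra $\Pi_dA$; see \cite[Section 5]{HS} and \cite{HIO}.
\end{enumerate}

\subsection{Background on finite tensor categories}\label{subsec:tensor}
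Our references are \cite{EGNO,EO}. Let $\cC$ be a finite tensor category with unit object $\one$, for instance $\modu H$ for a finite dimensional Hopf algebra $H$. We say that $\cC$, or $H$, has \emph{finitely generated cohomology} if $\Ext^*_\cC(\one,\one)$ is affine and $\Ext^*_\cC(\one,X)$ is a finitely generated module over it for all $X\in\cC$. If $\cC\simeq\modu\Lambda$ has finitely generated cohomology, then $\Lambda$ satisfies the \Fg-condition; see \cite{Bergh}, and \cite[Section 2]{NWW} for Hopf algebras.

The tensor product is exact in each variable, so it extends to the bounded derived category. The interchange law holds up to the usual sign, and without sign when one of the two morphisms has even degree. In particular, for every object $X$, the rule $z\mapsto z\otimes X$ maps $\Ext^{2*}_\cC(\one,\one)$ homomorphically into the center of $\Ext^*_\cC(X,X)$.

A finite left $\cC$-module category $\cM$ is \emph{exact} if $P\otimes X$ is projective for all projective $P\in\cC$ and all $X\in\cM$. The category $\cC$ itself is an example. Projective objects of $\cM$ are injective. By a \emph{block} of $\cM$ we mean an indecomposable direct factor of an algebra $\Lambda$ with $\cM\simeq\modu\Lambda$. Blocks are therefore self-injective.

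We need three standard facts from \cite[Sections 2 and 3]{EO}.
\begin{enumerate}
\item[(T1)] The Frobenius--Perron dimension $\FPdim$ is additive on short exact sequences and multiplicative on tensor products. It is at least $1$ on every simple object.
\item[(T2)] If $\cM$ is exact and $X\in\cM$, then the exact functor $-\otimes X\colon\cC\to\cM$ has an exact right adjoint, given by the internal Hom.
\item[(T3)] The Drinfeld center $\cZ(\cC)$ is a braided finite tensor category. The forgetful functor $\cZ(\cC)\to\cC$ is a surjective tensor functor. It therefore preserves projective objects, and so its right adjoint is exact.
\end{enumerate}

If $\cC$ has the Chevalley property, then its semisimple objects form a fusion category. We will apply the following theorem to algebras in that category. For module algebras over a Hopf algebra, it goes back to Skryabin and Van Oystaeyen \cite{SVO}.

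\begin{thm}[Coulembier, Stroi\'nski and Tubbenhauer \cite{CST}]\label{thm:CST}
An algebra in a finite tensor category that has no non-zero nilpotent ideal is a finite product of simple algebras.
\end{thm}

\subsection{Background on PI algebras}
We use the following results.
\begin{enumerate}
\item[(P1)] A $\mathbb Z/2$-graded algebra whose even part is PI is itself PI \cite{BC}.
\item[(P2)] An affine PI algebra has nilpotent Jacobson radical, and its simple modules are finite dimensional. If it is integral over its center, then it is module finite over its center. See \cite[Section 6.3]{Rowen}.
\item[(P3)] An affine PI algebra has finite Gelfand--Kirillov dimension \cite[Chapter 10]{KL}.
\item[(P4)] If an affine algebra is module finite over a central subalgebra $Z$, then $Z$ is affine \cite[Lemma 13.9.10]{MR}.
\end{enumerate}

\begin{thm}[Stafford and Zhang {\cite[Section 5]{SZ}}]\label{thm:SZ}
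Let $E$ be a noetherian PI ring of finite global dimension $d$ whose simple modules all have projective dimension $d$. Then $E$ is a finite product of prime rings and is integral over its center.
\end{thm}

The next consequence is known to experts, and we include the short deduction.

\begin{cor}\label{cor:SZ}
Let $E$ be a positively graded and locally finite dimensional algebra that is noetherian, PI and twisted Calabi--Yau. Then $E$ is a finite product of prime rings and is module finite over its center, which is affine.
\end{cor}

\begin{proof}
The ideal $E_{>0}$ is finitely generated as a right ideal, so $E$ is affine. Let $d$ and $U$ be as in the definition of a twisted Calabi--Yau algebra. The projective dimension of $E$ over $E^e$ is $d$, so the global dimension of $E$ is at most $d$. A simple module $M$ is finite dimensional by (P2), whence
\[
\RHom_E(M,E)\simeq\RHom_{E^e}(E,DM\otimes_kE)\simeq (U\otimes_EDM)[-d]\neq0.
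\]
Thus $M$ has projective dimension $d$. The claim now follows from Theorem \ref{thm:SZ}, (P2) and (P4).
\end{proof}

\section{Some general tools}\label{sec:tools}

In this section we establish the two ingredients of Theorem \ref{intro2}. The first is Theorem \ref{intro1}, which rests on the following familiar property of a braiding.

\begin{lem}\label{lem:braid}
Let $\cZ$ be a braided finite tensor category and let $Y\in\cZ$. For every permutation $\sigma$ of $\{1,\dots,n\}$, there is an automorphism $c_\sigma$ of $Y^{\otimes n}$ such that
\[
c_\sigma\circ(x_1\otimes\cdots\otimes x_n)=x_{\sigma(1)}\otimes\cdots\otimes x_{\sigma(n)}
\]
for all homogeneous $x_1,\dots,x_n\in\Ext^{2*}_\cZ(\one,Y)$.
\end{lem}

\begin{proof}
Since $\sigma$ is a product of adjacent transpositions, it is enough to show that $c_{Y,Y}\circ(x\otimes y)=y\otimes x$, where $c$ is the braiding. Let $P\to\one$ be a projective resolution, and represent $x$ and $y$ by cocycles $x\colon P_a\to Y$ and $y\colon P_b\to Y$ with $a$ and $b$ even. The complex $P\otimes P$ is again a projective resolution of $\one$. The maps $(-1)^{ij}c_{P_i,P_j}$ form a chain endomorphism $\tau$ of $P\otimes P$ lifting the identity of $\one$, so $\tau$ is homotopic to the identity. By naturality of the braiding, the cocycles $c_{Y,Y}\circ(x\otimes y)$ and $(y\otimes x)\circ\tau$ are equal.
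\end{proof}

The point is that $c_\sigma$ is a morphism of degree $0$ which depends neither on the classes $x_i$ nor on their degrees.

\begin{thm}\label{thm:PI}
Let $\cM$ be an exact module category over a finite tensor category $\cC$, and let $X\in\cM$. Then $\Ext^*_\cM(X,X)$ is a PI algebra.
\end{thm}

\begin{proof}
Let $\cZ=\cZ(\cC)$ act on $\cM$ through the forgetful functor. By (T2) and (T3), the exact functor $-\otimes X\colon\cZ\to\cM$ has an exact right adjoint. Let $Y\in\cZ$ be the value of this adjoint at $X$, and let $\rho\colon Y\otimes X\to X$ be the counit. An adjunction between exact functors passes to bounded derived categories. We thus have a bijection
\begin{equation}\label{eq:adj}
\Ext^*_\cZ(\one,Y)\longrightarrow\Ext^*_\cM(X,X),\qquad x\longmapsto\rho\circ(x\otimes X).
\end{equation}

Define $\rho_n\colon Y^{\otimes n}\otimes X\to X$ by $\rho_1=\rho$ and $\rho_n=\rho\circ(Y\otimes\rho_{n-1})$. Let $a_1,\dots,a_n\in\Ext^{2*}_\cM(X,X)$ be homogeneous, and let $x_i$ correspond to $a_i$ under \eqref{eq:adj}. The interchange law gives
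\[
(x_1\otimes X)\circ\rho_{n-1}=(Y\otimes\rho_{n-1})\circ(x_1\otimes Y^{\otimes(n-1)}\otimes X).
\]
By induction on $n$, we obtain
\[
a_1\cdots a_n=\rho_n\circ(x_1\otimes\cdots\otimes x_n\otimes X).
\]
Put $\varphi_\sigma=\rho_n\circ(c_\sigma\otimes X)$. Applying the last formula to the permuted classes and using Lemma \ref{lem:braid}, we find that
\begin{equation}\label{eq:perm}
a_{\sigma(1)}\cdots a_{\sigma(n)}=\varphi_\sigma\circ(x_1\otimes\cdots\otimes x_n\otimes X).
\end{equation}

The $n!$ morphisms $\varphi_\sigma$ lie in
\[
\Hom_\cM(Y^{\otimes n}\otimes X,X)\simeq\Hom_\cZ(Y^{\otimes n},Y).
\]
The dimension of a Hom-space is at most the product of the lengths of the two objects. By (T1), the space above therefore has dimension at most $\FPdim(Y)^{n+1}$. Choose $n$ such that $n!>\FPdim(Y)^{n+1}$. Then there are scalars $\lambda_\sigma$, not all zero, with $\sum_\sigma\lambda_\sigma\varphi_\sigma=0$. These scalars do not depend on the $a_i$, and \eqref{eq:perm} yields
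\[
\sum_\sigma\lambda_\sigma\,a_{\sigma(1)}\cdots a_{\sigma(n)}=0.
\]
This identity is multilinear, so it holds on all of $\Ext^{2*}_\cM(X,X)$. We conclude by (P1).
\end{proof}

The second ingredient says that an ideal acting non-trivially on a simple module contains an invariant that acts non-trivially. It is modelled on the theorem of Bergman and Isaacs \cite{BI} on fixed points of finite group actions.

\begin{lem}\label{lem:inv}
Let $\cS$ be a fusion category, and let $A=\bigoplus_{i\geq0}A^i$ be a graded algebra with components $A^i\in\cS$. Let $N\in\cS$ be a simple left $A$-module, not necessarily graded. Assume that for every $i>0$ and every morphism $z\colon\one\to A^i$, the composite
\[
N\xrightarrow{z\otimes N}A^i\otimes N\longrightarrow N
\]
is zero. Then $A^{>0}$ acts as zero on $N$.
\end{lem}

\begin{proof}
The action corresponds to a morphism of algebras $A\to N\otimes N^*$. Let $B$ be its image, and let $B^+$ be the image of $A^{>0}$. Then $B$ is an algebra in $\cS$, the subobject $B^+$ is an ideal, and $N$ is a faithful simple $B$-module.

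If $I$ is a nilpotent ideal of $B$, then $IN\neq N$. Hence $IN=0$, and so $I=0$. By Theorem \ref{thm:CST}, the algebra $B$ is a product of simple algebras. The ideal $B^+$ is then the product of some of the factors. If $B^+\neq0$, the unit of such a factor is a non-zero morphism $\one\to B^+$. As $\cS$ is semisimple, it lifts to a morphism $\one\to A^{>0}$. Some homogeneous component of the lift acts non-trivially on $N$, contrary to our assumption.
\end{proof}

\section{The \Fg-condition for tensor categories and their blocks}\label{sec:main}

We first describe the Yoneda algebra of a category with the Chevalley property by means of an algebra in a fusion category. This description is used to prove Theorem \ref{intro2} in Section \ref{subsec:chev}. We turn to higher Koszul blocks in Section \ref{subsec:blocks}.

\subsection{The Yoneda algebra and the Chevalley property}\label{subsec:yoneda}

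\begin{setup}
In Sections \ref{subsec:yoneda} and \ref{subsec:chev}, let $\cC$ be a finite tensor category with the Chevalley property, and let $\cS$ be its fusion subcategory of semisimple objects. Let $S$ be the direct sum of the simple objects, and put $E=\Ext^*_\cC(S,S)$. For $m\geq0$, let $E_{(m)}$ be the subalgebra of $E$ generated by the elements of degree at most $m$.
\end{setup}

Since $\cS$ is semisimple, the functor $\Ext^i_\cC(-,\one)$ on $\cS$ is represented by an object $A^i\in\cS$. Let $u_i\in\Ext^i_\cC(A^i,\one)$ be the universal class, where $A^0=\one$ and $u_0$ is the identity. Define $\mu\colon A^i\otimes A^j\to A^{i+j}$ by
\[
u_{i+j}\circ\mu=u_j\circ(u_i\otimes A^j).
\]
This makes sense because $A^i\otimes A^j$ belongs to $\cS$. The two triple products on $A^i\otimes A^j\otimes A^l$ agree, as both correspond to the class $u_l\circ(u_j\otimes A^l)\circ(u_i\otimes A^j\otimes A^l)$. Hence $A=\bigoplus_iA^i$ is a graded algebra in the ind-completion of $\cS$, with unit $\one=A^0$.

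\begin{lem}\label{lem:kleisli}
For $X,Y\in\cS$, the map
\[
\Hom(X,A^i\otimes Y)\longrightarrow\Ext^i_\cC(X,Y),\qquad f\longmapsto\widehat f=(u_i\otimes Y)\circ f,
\]
is bijective. Given $f\colon X\to A^i\otimes Y$ and $g\colon Y\to A^j\otimes W$ in $\cS$, the product $\widehat g\circ\widehat f$ corresponds to $(\mu\otimes W)\circ(A^i\otimes g)\circ f$.
\end{lem}

\begin{proof}
The functor $-\otimes Y$ has an exact left adjoint $-\otimes Y'$, where $Y'\in\cS$ is a dual of $Y$. The map in the statement is the composite
\[
\Hom(X,A^i\otimes Y)\simeq\Hom(X\otimes Y',A^i)\simeq\Ext^i_\cC(X\otimes Y',\one)\simeq\Ext^i_\cC(X,Y).
\]
Since $g$ has degree $0$, the interchange law gives
\begin{align*}
\widehat g\circ\widehat f&=(u_j\otimes W)\circ(u_i\otimes A^j\otimes W)\circ(A^i\otimes g)\circ f\\
&=(u_{i+j}\otimes W)\circ(\mu\otimes W)\circ(A^i\otimes g)\circ f.\qedhere
\end{align*}
\end{proof}

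The formula in the lemma is the composition law for morphisms between free left $A$-modules. It therefore identifies $E$ with $\End_A(A\otimes S)$. Let $A_{(m)}$ be the subalgebra of $A$ generated by $A^0,\dots,A^m$.

\begin{lem}\label{lem:sub}
The bijection of Lemma \ref{lem:kleisli} identifies $E_{(m)}$ with
\[
\bigoplus_i\Hom(S,A_{(m)}^i\otimes S)=\End_{A_{(m)}}(A_{(m)}\otimes S).
\]
\end{lem}

\begin{proof}
The displayed algebra is a subalgebra $E'$ of $E$ that agrees with $E$ in degrees at most $m$. It remains to show that every $f\colon S\to A^l_{(m)}\otimes S$ with $l>m$ is a sum of products of elements of $E'$ of smaller degree.

The multiplication $\bigoplus A_{(m)}^i\otimes A_{(m)}^j\to A_{(m)}^l$, where the sum runs over $i+j=l$ with $i,j>0$, is an epimorphism. It splits, since $\cS$ is semisimple. Hence $f$ is a sum of morphisms $(\mu\otimes S)\circ f'$ with $f'\colon S\to A_{(m)}^i\otimes Y$ and $Y=A_{(m)}^j\otimes S$. By Lemma \ref{lem:kleisli}, such a morphism is the product of $f'$ and the identity $Y\to A_{(m)}^j\otimes S$. Decomposing $Y$ into simple objects expresses it as a sum of products of elements of $E'$ of degrees $i$ and $j$.
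\end{proof}

\subsection{Finiteness over the cohomology ring}\label{subsec:chev}

Put $R=\Ext^*_\cC(\one,\one)=\Hom(\one,A)$ and $R_{(m)}=\Hom(\one,A_{(m)})$, and let $Z_{(m)}$ be the even part of $R_{(m)}$. The algebra morphism $R\to E$ given by $z\mapsto z\otimes S$ is injective, because $\one$ is a summand of $S$. We regard it as an inclusion. Its image is graded central, and $R_{(m)}\subseteq E_{(m)}$ by Lemma \ref{lem:sub}. In particular, $Z_{(m)}$ is a central subalgebra of $E_{(m)}$.

\begin{thm}\label{thm:local}
For every $m\geq0$, the algebra $Z_{(m)}$ is affine and $E_{(m)}$ is module finite over it. In particular, $E_{(m)}$ is noetherian.
\end{thm}

\begin{proof}
Set $\overline E=E_{(m)}/Z_{(m)}^{>0}E_{(m)}$. This graded algebra is affine by construction and PI by Theorem \ref{thm:PI}. We claim that $\overline E^{>0}$ annihilates every simple $\overline E$-module $M$, graded or not.

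By (P2), the module $M$ is finite dimensional. Consider the category of ungraded left $A_{(m)}$-modules in the ind-completion of $\cS$. As $\cS$ is semisimple, the free module $A_{(m)}\otimes S$ is a compact projective generator of this category. Its endomorphism algebra is $E_{(m)}$ by Lemma \ref{lem:sub}. Hence $M\simeq\Hom(S,N)$ for a simple $A_{(m)}$-module $N$, and $N$ belongs to $\cS$ because $M$ is finite dimensional.

Let $z\in R_{(m)}$ be homogeneous of positive degree. As $z$ is graded central, the subspace $Mz$ is a submodule of $M$. We have $Mz^2=0$, since $z^2\in Z_{(m)}^{>0}$. It follows that $Mz\neq M$, and so $Mz=0$. Now $z$ acts on $\Hom(S,N)$ by composition with the endomorphism
\[
N\xrightarrow{z\otimes N}A_{(m)}\otimes N\longrightarrow N.
\]
This endomorphism is therefore zero. Lemma \ref{lem:inv} shows that $A_{(m)}^{>0}$ acts as zero on $N$. Thus $E_{(m)}^{>0}$ acts as zero on $M$, which proves the claim.

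By the claim, $\overline E^{>0}$ is contained in the Jacobson radical of $\overline E$, which is nilpotent by (P2). Since $\overline E$ is generated in degrees at most $m$, it is finite dimensional. The graded Nakayama lemma now shows that $E_{(m)}$ is module finite over $Z_{(m)}$. Finally, $Z_{(m)}$ is affine by (P4).
\end{proof}

\begin{cor}\label{cor:equiv}
Let $\cC\simeq\modu\Lambda$ be a finite tensor category with the Chevalley property. The following statements are equivalent:
\begin{enumerate}
\item $\cC$ has finitely generated cohomology.
\item $\Lambda$ satisfies the \Fg-condition.
\item The Yoneda algebra of $\cC$ is affine.
\end{enumerate}
In particular, all three hold if $\Lambda$ admits a Koszul or an $N$-Koszul grading.
\end{cor}

\begin{proof}
We noted in Section \ref{sec:prelim} that (1) implies (2) and that (2) implies (3). Assume (3), so that $E=E_{(m)}$ for some $m$. By Theorem \ref{thm:local}, the algebra $E$ is a noetherian module over the affine algebra $Z_{(m)}$. For every simple object $X$, the module $\Ext^*_\cC(\one,X)$ is a direct summand of $E$ and is hence noetherian. The long exact sequence and induction on length extend this to all $X\in\cC$. Taking $X=\one$ shows that $R$ is affine, and (1) follows.
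\end{proof}

\subsection{Higher Koszul blocks and the \Fg-condition}\label{subsec:blocks}

We now drop the Chevalley property. The grading in the next theorem need not be related to the tensor product in any way.

\begin{thm}\label{thm:block}
Let $\Lambda$ be a block of an exact module category over a finite tensor category. Assume that $\Lambda$ is Koszul, or that $\Lambda$ is $n$-$T$-Koszul and $\Lambda^!$ is twisted Calabi--Yau. Then $\Lambda$ satisfies the \Fg-condition if and only if $\Lambda^!$ is noetherian.
\end{thm}

\begin{proof}
A block is indecomposable and self-injective, so $\Lambda^!$ is twisted Calabi--Yau also in the Koszul case. If $\Lambda$ satisfies the \Fg-condition, then $\Lambda^!$ is noetherian by Theorem \ref{thm:HS}.

Conversely, assume that $\Lambda^!$ is noetherian. The algebra $\Lambda^!\simeq\Ext^*_\Lambda(T,T)$ is the Ext-algebra of an object of the module category, so it is PI by Theorem \ref{thm:PI}. By Corollary \ref{cor:SZ}, it is module finite over an affine center. Theorem \ref{thm:HS} now gives the \Fg-condition.
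\end{proof}

\section{Applications and examples}\label{sec:apps}

We start with bosonizations. The following result applies in particular to finite dimensional Nichols algebras.

\begin{cor}\label{cor:boson}
Let $K$ be a semisimple Hopf algebra, and let $B$ be a finite dimensional connected graded Hopf algebra in the category of Yetter--Drinfeld modules over $K$. If $\Ext^*_B(k,k)$ is affine, then $H=B\#K$ has finitely generated cohomology.
\end{cor}

\begin{proof}
The radical of $H$ is the Hopf ideal $H_{>0}$, so $\modu H$ has the Chevalley property. Moreover, $H$ is free over $B$ and $H/\rad H=K\simeq k\otimes_BH$. Induction gives an algebra morphism
\[
\Ext^*_B(k,k)\longrightarrow\Ext^*_H(K,K)\simeq\Ext^*_B(k,K).
\]
As a $B$-module, $K$ is a direct sum of copies of $k$. The image of this morphism together with $\End_H(K)\simeq\Hom_B(k,K)$ therefore generates $\Ext^*_H(K,K)$. This algebra is thus affine, and so is the Morita equivalent Yoneda algebra. Now apply Corollary \ref{cor:equiv}.
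\end{proof}

We next pass to liftings. Let $H$ be a finite dimensional Hopf algebra whose radical is a Hopf ideal, or whose coradical is a Hopf subalgebra. The radical filtration, respectively the coradical filtration, then yields a graded Hopf algebra $\gr H$. The use of $p$-th powers as permanent cycles in the proof below follows \cite{NWW}, and the last step is the argument of \cite[Lemma 1.6]{FS}. What is new is that no finiteness of the cohomology of $\gr H$ has to be assumed.

\begin{thm}\label{thm:lift}
Let $H$ be as above. Assume that $\gr H$ is Koszul, or that $k$ has positive characteristic and $\gr H$ is $N$-Koszul. Then $H$ has finitely generated cohomology.
\end{thm}

\begin{proof}
Put $G=\gr H$. Since $G_0$ is semisimple, the radical of $G$ is the Hopf ideal $G_{>0}$. Thus $G$ has finitely generated cohomology by Corollary \ref{cor:equiv}. Choose homogeneous generators $z_1,\dots,z_c$ of $\Hm^{2*}(G,k)$.

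Equip $M\in\modu H$ with a finite filtration compatible with that of $H$. The bar cochain complex is then filtered, and the filtration is finite in each degree. We obtain the convergent May spectral sequence
\[
\mathsf E_1(M)=\Hm^*(G,\gr M)\Longrightarrow\Hm^*(H,M).
\]
It is a module over the multiplicative spectral sequence $\mathsf E_r(k)$. The differential $d_r$ raises the cohomological degree by $1$ and shifts the internal degree by $r$. We claim that there is an integer $q>0$ for which every $z_i^q$ is a permanent cycle.

Suppose first that $k$ has characteristic $p>0$. The group $\Hm^i(G,k)$ is concentrated in the internal degree $\delta(i)$ from Section \ref{subsec:fg}, and $0<\delta(i+1)-\delta(i)\leq N-1$. Hence $d_r$ vanishes on $\mathsf E_r(k)$ for $r\geq N$. Each page is graded commutative and $d_r$ is a derivation, so the $p$-th power of an even element is a cycle. We can therefore take $q=p^{N-1}$.

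Suppose next that $k$ has characteristic $0$ and that $G$ is Koszul. The Yoneda algebra of the principal block of $G$ is noetherian and PI by Theorem \ref{thm:local}, and it is twisted Calabi--Yau. By Corollary \ref{cor:SZ} it is semiprime, and hence so is its corner $\Hm^*(G,k)$. A homogeneous element of odd degree in this graded commutative ring generates an ideal of square zero. Thus $\Hm^*(G,k)$ is concentrated in even degrees, all differentials of $\mathsf E_r(k)$ vanish, and we can take $q=1$.

In both cases, $\mathsf E_1(M)$ is a noetherian module over the subalgebra generated by the $z_i^q$, and all differentials are linear over this subalgebra. It follows that $\mathsf E_\infty(M)$ is a finitely generated module over it. Choose classes in $\Hm^{2*}(H,k)$ representing the $z_i^q$. As the filtration is finite in each degree, $\Hm^*(H,M)$ is a finitely generated module over the subalgebra generated by these classes. This holds for all $M$, including $M=k$.
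\end{proof}

Self-injective algebras with radical cube zero were the original application of the criterion in \cite{ES}, and many of them fail the \Fg-condition. None of the failing ones occurs as a block of a Hopf algebra.

\begin{cor}\label{cor:cube}
Let $\Lambda$ be a block of an exact module category over a finite tensor category. If $\rad^3\Lambda=0$, then $\Lambda$ satisfies the \Fg-condition.
\end{cor}

\begin{proof}
We may assume that $\Lambda$ is basic and not semisimple. If $\Lambda$ is of finite representation type, then it is periodic as a bimodule \cite{Dugas}. Multiplication by the periodicity class is then bijective in large degrees on both $\HH^*(\Lambda)$ and the Yoneda algebra, which gives the \Fg-condition.

Otherwise, $\Lambda$ is Koszul of Loewy length $3$ \cite{MV1}. Its dual is affine and PI, and so has finite Gelfand--Kirillov dimension by (P3). A locally finite graded twisted Calabi--Yau algebra of dimension $2$ with finite Gelfand--Kirillov dimension is noetherian \cite{RR}. Hence Theorem \ref{thm:block} applies.
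\end{proof}

\begin{example}
Let $A$ be an $n$-representation infinite algebra, and suppose that $\Delta A$ is Morita equivalent to a block of a finite dimensional Hopf algebra. Then $\Pi_{n+1}A$ is PI by Theorem \ref{thm:PI}, and so it has polynomial growth. If $\Pi_{n+1}A$ is noetherian, then $A$ is $n$-representation tame by Theorem \ref{thm:block} and \cite[Theorem 2]{HS}.
\end{example}

We finish with Theorem \ref{intro4}. The construction starts from two polynomials with no common composite. The comparison of ramification indices that we use to verify this property is of the kind studied in \cite{BWZ}.

\begin{thm}\label{thm:example}
There is a Koszul algebra $\Lambda$ of dimension $20$, defined over the prime field, with the following properties:
\begin{enumerate}
\item The Yoneda algebra of $\Lambda$ is noetherian and PI.
\item $\Lambda$ does not satisfy the \Fg-condition.
\item There is a finite multiplicative filtration $\Lambda=F^0\supseteq F^1\supseteq\cdots$ with $F^1=\rad\Lambda$ such that $\gr\Lambda$ satisfies the \Fg-condition.
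\end{enumerate}
\end{thm}

\begin{proof}
Let $f,g\in k[x,y]$ be cubic forms that are monic in $x$. Set
\[
P=k[f,y^3],\qquad Q=k[g,y^3],\qquad L=\bigoplus_{j\geq0}k[x,y]_{3j+2},\qquad
E(f,g)=\begin{pmatrix}P&L\\0&Q\end{pmatrix}.
\]
We grade $E(f,g)$ by putting $f$, $g$ and $y^3$ in degree $1$, and $k[x,y]_{3j+2}$ in degree $j+1$. The monomials $x^iy^j$ with $0\leq i,j\leq2$ form a basis of $k[x,y]$ over both $P$ and $Q$. Hence $L$ is free over both, with basis $x^2,xy,y^2$. In particular, $E(f,g)$ is noetherian. It is PI, being a subalgebra of a matrix algebra over $k[x,y]$.

Let $P_1$ and $P_2$ be the projective modules given by the two rows. The top of $P_2=Q$ is resolved by the Koszul complex of $Q$, which is linear and has $4$ indecomposable summands in total. The quotient $P=P_1/L$ has the linear resolution $0\to P_2\langle1\rangle^3\to P_1\to P\to0$. Combining this with the Koszul complex of $P$ gives a linear resolution of the top of $P_1$, with $4\cdot4=16$ indecomposable summands in total. Thus $E(f,g)$ is Koszul. By Koszul duality \cite{BGS}, its quadratic dual is a Koszul algebra of dimension $20$ whose Yoneda algebra is $E(f,g)$, up to passing to the opposite algebra.

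Now fix
\[
f=x^2(x-y),\qquad g=x(x-y)^2.
\]
Put $E=E(f,g)$ and $E'=E(x^3,x^3)$, and let $\Lambda$ and $\Lambda'$ be their quadratic duals. Statement (1) has been shown.

For (2), note that a central element of $E$ is a diagonal matrix whose two entries act in the same way on $L$. The center of $E$ is therefore $P\cap Q$. Take a homogeneous element of this intersection and set $y=1$. This gives a polynomial
\[
h(x)=\alpha\bigl(x^2(x-1)\bigr)=\beta\bigl(x(x-1)^2\bigr)
\]
for some polynomials $\alpha$ and $\beta$. Suppose that $h$ is not constant. After subtracting $h(0)$, we may assume that $\alpha$ and $\beta$ vanish at $0$, say to orders $a>0$ and $b>0$. The order of $h$ at $x=0$ is $2a=b$, while its order at $x=1$ is $a=2b$. This is impossible. Hence the center of $E$ is $k[y^3]$. The graded components of $E$ have unbounded dimension, so $E$ is not module finite over its center. Statement (2) follows from Theorem \ref{thm:HS}.

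For (3), observe first that $E'$ is module finite over its center $k[x^3,y^3]$. Thus $\Lambda'$ satisfies the \Fg-condition by Theorem \ref{thm:HS}. Filtering $E$ by the degree in $x$ gives the associated graded algebra $E'$. Identify the degree $1$ parts of $E$ and $E'$ with a single bimodule $V$ over $k\times k$ by means of the generators listed above. Give each generator the weight $1+\deg_x$.

Let $I,I'\subseteq V\otimes_{k\times k}V$ be the spaces of quadratic relations of $E$ and $E'$. The highest weight component of an element of $I$ lies in $I'$. Since $\dim I=\dim I'$, these components span $I'$. Suppose that $\varphi\in I^\perp$ has lowest weight $w$ and that $r\in I$ has highest weight $w$. Then $\varphi_w(r_w)=\varphi(r)=0$. The lowest weight components of the elements of $I^\perp$ therefore lie in $(I')^\perp$, and they span it by a dimension count.

Let $F^j\subseteq\Lambda$ be spanned by the paths of weight at least $j$. All arrows have positive weight, so $F^1=\rad\Lambda$. The algebra $\gr\Lambda$ is generated by the vertices and arrows, and we have just seen that these satisfy the relations $(I')^\perp$. We thus obtain a surjection $\Lambda'\to\gr\Lambda$. Both sides have dimension $20$, so it is an isomorphism.
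\end{proof}

The algebra $\Lambda$ is not self-injective, and its dual is not twisted Calabi--Yau. This is why Corollary \ref{cor:SZ} does not apply to it. Note also that the grading of $\gr\Lambda$ coming from the filtration is not its Koszul grading, in contrast to the situation of Theorem \ref{thm:lift}.

\begin{remark}\label{rem:limits}
Two gaps separate our results from the Etingof--Ostrik conjecture. First, Theorem \ref{thm:local} gives no bound on the degrees of the generators of the Yoneda algebra. For a local Hopf algebra, where the Yoneda algebra is the cohomology ring itself, it says nothing new. Second, the Chevalley property is needed in order to construct $A$ in a semisimple category, where invariants lift along epimorphisms. We do not know whether Corollary \ref{cor:equiv} holds without it, nor whether the dual in Theorem \ref{thm:block} is automatically noetherian.
\end{remark}

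\begin{thebibliography}{99}

\bibitem{AAPW} N. Andruskiewitsch, I. Angiono, J. Pevtsova and S. Witherspoon, \emph{Cohomology rings of finite-dimensional pointed Hopf algebras over abelian groups}, Res. Math. Sci. 9 (2022); arXiv:2004.07149.

\bibitem{BWZ} R. M. Beals, J. L. Wetherell and M. E. Zieve, \emph{Polynomials with a common composite}, Israel J. Math. 174 (2009).

\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).

\bibitem{BC} J. Bergen and M. Cohen, \emph{Actions of commutative Hopf algebras}, Bull. London Math. Soc. 18 (1986).

\bibitem{Bergh} P. A. Bergh, \emph{On the cohomology of finite tensor categories}, arXiv:2604.20491.

\bibitem{BI} G. M. Bergman and I. M. Isaacs, \emph{Rings with fixed-point-free group actions}, Proc. London Math. Soc. 27 (1973).

\bibitem{CST} K. Coulembier, M. Stroi\'nski and D. Tubbenhauer, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

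\bibitem{Dugas} A. Dugas, \emph{Periodic resolutions and self-injective algebras of finite type}, J. Pure Appl. Algebra 214 (2010).

\bibitem{EHSST} K. Erdmann, M. Holloway, N. Snashall, \O. Solberg and R. Taillefer, \emph{Support varieties for selfinjective algebras}, $K$-Theory 33 (2004).

\bibitem{ES} K. Erdmann and \O. Solberg, \emph{Radical cube zero weakly symmetric algebras and support varieties}, J. Pure Appl. Algebra 215 (2011).

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).

\bibitem{FS} E. M. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).

\bibitem{GMMZ} E. L. Green, E. N. Marcos, R. Mart\'inez-Villa and P. Zhang, \emph{$D$-Koszul algebras}, J. Pure Appl. Algebra 193 (2004).

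\bibitem{HS} J. Haugland and M. H. Sand\o y, \emph{Higher Koszul algebras and the \textbf{(Fg)}-condition}, arXiv:2503.14098.

\bibitem{HIO} M. Herschend, O. Iyama and S. Oppermann, \emph{$n$-representation infinite algebras}, Adv. Math. 252 (2014).

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, Grad. Stud. Math. 22, Amer. Math. Soc., 2000.

\bibitem{MV1} R. Mart\'inez-Villa, \emph{Applications of Koszul algebras: the preprojective algebra}, in: Representation theory of algebras, CMS Conf. Proc. 18, 1996.

\bibitem{MV2} R. Mart\'inez-Villa, \emph{Graded, selfinjective, and Koszul algebras}, J. Algebra 215 (1999).

\bibitem{MPSW} M. Mastnak, J. Pevtsova, P. Schauenburg and S. Witherspoon, \emph{Cohomology of finite-dimensional pointed Hopf algebras}, Proc. London Math. Soc. 100 (2010).

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

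\bibitem{NP} C. Negron and J. Plavnik, \emph{Cohomology of finite tensor categories: duality and Drinfeld centers}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{NWW} V. C. Nguyen, X. Wang and S. Witherspoon, \emph{New approaches to finite generation of cohomology rings}, J. Algebra 587 (2021); arXiv:1911.04552.

\bibitem{Regev} A. Regev, \emph{Existence of identities in $A\otimes B$}, Israel J. Math. 11 (1972).

\bibitem{RR} M. L. Reyes and D. Rogalski, \emph{Graded twisted Calabi--Yau algebras are generalized Artin--Schelter regular}, Nagoya Math. J. 245 (2022).

\bibitem{Rowen} L. H. Rowen, \emph{Ring theory, Vol. II}, Academic Press, 1988.

\bibitem{SVO} S. Skryabin and F. Van Oystaeyen, \emph{The Goldie theorem for $H$-module algebras}, J. Algebra 305 (2006).

\bibitem{SS} N. Snashall and \O. Solberg, \emph{Support varieties and Hochschild cohomology rings}, Proc. London Math. Soc. 88 (2004).

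\bibitem{SZ} J. T. Stafford and J. J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra 168 (1994).

\end{thebibliography}

\end{document}
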